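\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\meas}{\operatorname{meas}}

\title[A short proof of the Gaussian law for $\zeta'/\zeta(s)$]
{A short proof of the Gaussian law for the logarithmic derivative of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lester proved that $\zeta'/\zeta(\sigma+it)$, $0\le t\le T$, is asymptotically a complex Gaussian when $\sigma\to1/2$ and $(2\sigma-1)\log T\to\infty$, with a rate of convergence for rectangles and for disks. We give a short unconditional proof of both results, in the full range and in a slightly sharper form. The zeros of $\zeta(s)$ are treated one at a time in a truncated $L^1$ mean. Neither mean value theorems for Dirichlet polynomials nor extremal functions are needed.
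\end{abstract}

\maketitle

\section{Introduction}

We write $s=\sigma+it$ and consider the Riemann zeta-function $\zeta(s)$ on the part $0\le t\le T$ of a vertical line, with $T$ large.

Selberg's central limit theorem \cite{S46,S92} says that the real and imaginary parts of $\log\zeta(s)$ are asymptotically Gaussian on and close to the critical line. Its quantitative form is proved in Tsang's thesis \cite{Ts}. Other approaches were found by Bombieri and Hejhal \cite{BH} and, for the real part, by Radziwi{\l}{\l} and Soundararajan \cite{RS}.

For $\zeta'/\zeta(s)$, Guo \cite{Guo} evaluated averages against smooth test functions when $\sigma\ge1/2+(\log T)^{-1/6+\epsilon}$. Lester \cite{L} then obtained a Gaussian limit whenever $\sigma\to1/2$ and $(2\sigma-1)\log T\to\infty$, with error terms for rectangles and disks, and applied it to the zeros of $\zeta'(s)$ in \cite{L2}. Analogues have since been proved by Ge \cite{Ge} for random unitary matrices and by Najnudel and Wei \cite{NW} for tilted random Euler products. We know of no proof of Lester's estimates other than the original one.

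This paper gives a much shorter proof. The facts about zeros that we quote are an exact identity of Selberg, the bound $O(T\log T)$ for the number of zeros up to height $T$, and Selberg's density estimate, which is weaker than the estimate of Jutila used in \cite{L}. They are stated in Section~\ref{sec:cf}. We also use Mertens' estimate $\sum_{p\le y}(\log p)/p=\log y+O(1)$. No result of \cite{L} is assumed.

We identify $\C$ with $\R^2$, so that $\xi\cdot z=\operatorname{Re}(\bar\xi z)$. Both $\meas$ and $dz$ refer to Lebesgue measure. The Fourier transform of a measure $\mu$ is $\widehat\mu(\xi)=\int e^{i\xi\cdot z}\,d\mu(z)$, and likewise for a function. The letters $p$ and $q$ denote primes. Implied constants are absolute.

\section{Main Results and an Outline of the Method}

Put $\delta=2\sigma-1$ and $\psi=\delta\log T$. As in \cite{L}, we assume from now on that
\begin{equation}\label{range}
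\psi\to\infty\quad\text{and}\quad\psi=o(\log T)\qquad(T\to\infty),
\end{equation}
and that $T$ is large enough. Define
\[
V=\frac12\sum_{n\ge2}\frac{\Lambda(n)^2}{n^{2\sigma}},\qquad
Z(t)=V^{-1/2}\,\frac{\zeta'}{\zeta}(\sigma+it).
\]
For $0<u\le1$ we have
\begin{equation}\label{variance}
\sum_{n\ge2}\frac{\Lambda(n)^2}{n^{1+u}}
=\Big(\frac{\zeta'}{\zeta}\Big)'(1+u)+O(1)=\frac1{u^2}+O(1),
\end{equation}
because the two Dirichlet series differ only at higher prime powers. Thus $V\asymp\delta^{-2}$. Our error terms involve
\[
W=\min\big(e^{\sigma/\delta},(\psi/\log\psi)^{1/2}\big)
\qquad\text{and}\qquad
\Delta=V^{-3/2}+\psi^{-1}.
\]

\begin{theorem}\label{thm:rect}
Assume \eqref{range}. For every rectangle $R\subset\C$ whose sides have length at least $1/W$,
\[
\frac1T\meas\{t\in(0,T):Z(t)\in R\}
=\frac1{2\pi}\int_R e^{-|z|^2/2}\,dz+O\Big(\Delta\meas(R)+\frac1W\Big).
\]
\end{theorem}

Theorem 1 of \cite{L} is this formula with the error $O((\meas(R)+1)/\Omega)$, for axis-parallel rectangles with sides longer than $1/\Omega$, where
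\[
\Omega=e^{-10}\min\big(V^{3/2},(\psi/\log\psi)^{1/2}\big).
\]
Since $V^{3/2}\asymp\delta^{-3}=o(e^{\sigma/\delta})$, we have $\Omega\le W$. Also $\Delta\ll1/\Omega$. Hence Theorem~\ref{thm:rect} contains Lester's theorem.

\begin{theorem}\label{thm:disk}
Assume \eqref{range}. For every $r\ge1/W$,
\[
\frac1T\meas\{t\in(0,T):|Z(t)|\le r\}=1-e^{-r^2/2}+O\Big(\Delta r^2+\frac rW\Big).
\]
\end{theorem}

The error here is $O((r^2+r)/\Omega)$, which gives the first assertion of \cite[Theorem 2]{L}. The second assertion there is that the left-hand side is $O(r^2)$ for $r\ge1/\widetilde\Omega$, where $\widetilde\Omega=\min(\delta e^{\sigma/\delta},e^{-10}(\psi/\log\psi)^{1/2})$. This follows too, since $\widetilde\Omega\le W$ and $r/W\le r^2$.

Both theorems come from one estimate for the characteristic function.

\begin{theorem}\label{thm:cf}
Assume \eqref{range}. There is an absolute constant $c>0$ such that, for $|\xi|\le cW$,
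\[
\frac1T\int_0^Te^{i\xi\cdot Z(t)}\,dt
=e^{-|\xi|^2/2}+O\big(V^{-3/2}|\xi|^3e^{-c|\xi|^2}+\psi^{-2}\big).
\]
\end{theorem}

This takes the place of two auxiliary results in \cite{L}: Theorem 3 there, a finer formula for small $\xi$ that we do not need, and Lemma 9 there, an upper bound for larger $\xi$.

Like Selberg and Lester, we pass from $Z$ to a Dirichlet polynomial, then to a sum of independent variables, and finally invert the Fourier transform. Each of these steps is simplified.

The main change is in the first step. Lester uses Selberg's approximate formula for $\zeta'/\zeta$, which is valid to the right of an abscissa $\sigma_{x,t}$ defined in terms of the nearby zeros. He bounds the measure of the set where $\sigma_{x,t}>\sigma$, estimates a Dirichlet polynomial occurring in the error term, and then removes the weights. We use only an exact identity, and measure its error by the mean of $\min(1,|\cdot|)$. This function is subadditive, so the zeros can be taken separately, and each one is disposed of by the formula
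\begin{equation}\label{onezero}
\int_{\R}\min\Big(1,\frac{r^2}{(t-\gamma)^2}\Big)\,dt=4r\qquad(r>0).
\end{equation}
It makes no difference whether the zero lies to the left of the line of integration, to its right, or on it. The idea of integrating an explicit formula zero by zero was used by Bombieri and Hejhal \cite{BH} for logarithms of $L$-functions, whose singularities are integrable. The truncation makes it work for $\zeta'/\zeta$, whose singularities are not. A related device, a square-root moment, is used by Najnudel and Nikeghbali \cite{NN} to control the effect of zeros off the critical line on $\zeta'/\zeta(1/2+it)$.

In the second step, we compare moments by the trivial bound for off-diagonal terms, and bound the Taylor remainder by Hoeffding's estimate for an exponential moment \cite{H}. This replaces the mean value theorems of Montgomery--Vaughan, Tsang and Soundararajan quoted in \cite{L}. The independent sum is treated at all frequencies at once by the telescoping argument familiar from the Berry--Esseen theorem \cite[Chapter XVI]{F}. The observation that large primes give decay up to frequency $e^{\sigma/\delta}$ is Lester's, and so, up to constants, is the choice of parameters.

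In the last step, the Beurling--Selberg functions for intervals and the Holt--Vaaler functions for disks are replaced by one convolution inequality valid for every bounded Borel set. It is a variant of the classical smoothing inequalities \cite{BR}, and we prove it in a few lines.

\section{The Characteristic Function of $Z(t)$}\label{sec:cf}

Set $x=\psi^{16/\delta}=T^{16(\log\psi)/\psi}$, so that
\begin{equation}\label{x}
x^{\sigma-1/2}=\psi^8\qquad\text{and}\qquad e^{2/\delta}\le x\le T^{1/8}.
\end{equation}
Let $w(n)$ be $1$ for $n\le x$, $\log(x^2/n)/\log x$ for $x<n\le x^2$, and $0$ for $n>x^2$. Define
\[
a_n=V^{-1/2}\,\frac{\Lambda(n)w(n)}{n^\sigma},\qquad
P(t)=-\sum_{n\le x^2}a_nn^{-it}.
\]

\begin{lemma}\label{lem:zeros}
We have
\[
\frac1T\int_0^T\min\big(1,|Z(t)-P(t)|\big)\,dt\ll\psi^{-3}.
\]
\end{lemma}

The proof rests on two classical results, both unconditional. The first is Selberg's identity \cite{S43} (see \cite[Theorem 14.20]{T}): if $s$ is not a zero or pole of $\zeta$, then
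\begin{equation}\label{identity}
\frac{\zeta'}{\zeta}(s)=-\sum_{n\le x^2}\frac{\Lambda(n)w(n)}{n^s}
+\frac1{\log x}\sum_\rho\pm\frac{x^{\rho-s}-x^{2(\rho-s)}}{(s-\rho)^2}.
\end{equation}
Here $\rho=\beta+i\gamma$ runs over all zeros, trivial or not, with multiplicity and with the plus sign, and over the pole $\rho=1$ with the minus sign. The identity is the residue theorem applied to $(x^z-x^{2z})z^{-2}\,\zeta'/\zeta(s+z)$.

The second is Selberg's density estimate \cite[Theorem 1]{S46} (see \cite[Theorem 9.19(C)]{T}). If $N(\alpha,T)$ counts the zeros with $\beta>\alpha$ and $0<\gamma\le T$, then
\begin{equation}\label{density}
N(\tfrac12+u,T)\ll T^{1-u/4}\log T\qquad(0\le u\le\tfrac12).
\end{equation}
We also use the standard bound $N(0,T)\ll T\log T$.

\begin{proof}[Proof of Lemma \ref{lem:zeros}]
Put $b_\rho=\max(\beta-\frac12,0)\le\frac12$. By \eqref{x}, the numerator of the term $\rho$ in \eqref{identity} has modulus at most $2\psi^{-8}x^{2b_\rho}$, and $V^{-1/2}/\log x\ll\delta^2$. Therefore
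\[
|Z(t)-P(t)|\ll\delta^2\psi^{-8}\sum_\rho\frac{x^{2b_\rho}}{|s-\rho|^2}.
\]
For $0\le t\le T$, the trivial zeros contribute $O(1)$ to this sum, and the zeros with $|\gamma|>2T$ contribute $\ll x\sum_{\gamma>2T}\gamma^{-2}\ll x(\log T)/T\ll1$. Let $\mathcal Z$ consist of the pole and the remaining zeros, with multiplicity. Then
\[
|Z(t)-P(t)|\ll\psi^{-8}+\sum_{\rho\in\mathcal Z}\frac{(\delta\psi^{-4}x^{b_\rho})^2}{(t-\gamma)^2}.
\]
Since $y\mapsto\min(1,y)$ is non-decreasing and subadditive on $[0,\infty)$, formula \eqref{onezero} gives
\[
\frac1T\int_0^T\min\big(1,|Z(t)-P(t)|\big)\,dt
\ll\psi^{-8}+\frac{\delta\psi^{-4}}T\sum_{\rho\in\mathcal Z}x^{b_\rho}.
\]
Write $x^b=1+\log x\int_0^bx^u\,du$. By \eqref{density}, the symmetry of the zeros in the real axis, and $x\le T^{1/8}$,
\[
\sum_{\rho\in\mathcal Z}x^{b_\rho}
\ll x^{1/2}+T\log T\Big(1+\log x\int_0^{1/2}T^{-u/8}\,du\Big)\ll T\log T.
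\]
As $\delta\log T=\psi$, the lemma follows.
\end{proof}

\subsection{The Dirichlet Polynomial and Its Random Model}

Let the variables $U(p)$ be independent and uniform on the unit circle, and extend $U$ to a completely multiplicative function. The model for $P(t)$ is the finite sum
\[
S=-\sum_na_nU(n)=\sum_pX_p,\qquad X_p=-\sum_{k\ge1}a_{p^k}U(p)^k.
\]
The $X_p$ are independent, and $\E X_p=\E X_p^2=0$. Hence
\[
\E(\xi\cdot X_p)^2=v_p|\xi|^2,\qquad\text{where}\quad
v_p=\tfrac12\E|X_p|^2=\tfrac12\sum_{k\ge1}a_{p^k}^2.
\]
Because $w$ is non-increasing, $a_{p^k}\le2^{-(k-1)/2}a_p$, and so
\begin{equation}\label{local}
|X_p|\le4a_p,\qquad\tfrac12a_p^2\le v_p\le a_p^2.
\end{equation}
By \eqref{variance} and \eqref{x}, the total $v=\sum_pv_p$ satisfies
\begin{equation}\label{v}
0\le1-v\le\frac1{2V}\sum_{n>x}\frac{\Lambda(n)^2}{n^{1+\delta}}
\le\frac{x^{-\delta/2}}{2V}\sum_{n\ge2}\frac{\Lambda(n)^2}{n^{1+\delta/2}}\ll\psi^{-8}.
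\end{equation}

\begin{lemma}\label{lem:transfer}
For $|\xi|\le\frac1{200}(\psi/\log\psi)^{1/2}$,
\[
\frac1T\int_0^Te^{i\xi\cdot P(t)}\,dt=\E e^{i\xi\cdot S}+O(\psi^{-2}).
\]
\end{lemma}

\begin{proof}
Let $M$ be the largest even integer not exceeding $\psi/(160\log\psi)$. Then $x^{5M}\le T^{1/2}$ and $120|\xi|^2\le M/2$.

We have $\xi\cdot P(t)=-\frac12\sum_{n\le x^2}a_n(\bar\xi n^{-it}+\xi n^{it})$, with $a_n\le1$ and $|\xi|\le x$. So $(\xi\cdot P(t))^k$ is a linear combination of terms $(m/n)^{-it}$ with $m,n\le x^{2k}$, and the moduli of the coefficients sum to at most $x^{3k}$. Replacing each $(m/n)^{-it}$ by $U(m)\overline{U(n)}$ gives $(\xi\cdot S)^k$. If $m=n$, both terms equal $1$. If $m\ne n$, the random term has mean $0$, while the mean of the other over $[0,T]$ has modulus at most $2/(T|\log(m/n)|)\le2x^{2k}/T$. Thus
\[
\Big|\frac1T\int_0^T(\xi\cdot P(t))^k\,dt-\E(\xi\cdot S)^k\Big|\le2T^{-1/2}\qquad(0\le k\le M).
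\]
For real $y$ we have $|e^{iy}-\sum_{k<M}(iy)^k/k!|\le y^M/M!$. Applying this to $\xi\cdot P(t)$ and to $\xi\cdot S$, we obtain
\[
\frac1T\int_0^Te^{i\xi\cdot P(t)}\,dt-\E e^{i\xi\cdot S}
\ll T^{-1/2}+\frac{\E(\xi\cdot S)^M}{M!}.
\]
A real variable $Y$ with mean zero and $|Y|\le b$ satisfies $\E e^Y\le\cosh b\le e^{b^2/2}$, by convexity. Take $Y=\pm e\,\xi\cdot X_p$ and $b=4ea_p|\xi|$, and multiply over $p$. Since $\sum_pa_p^2\le2v\le2$ and $16e^2<120$, this gives
\[
\frac{\E(\xi\cdot S)^M}{M!}\le e^{-M}\,\E\cosh(e\,\xi\cdot S)
\le e^{-M+120|\xi|^2}\le e^{-M/2}.
\]
Both $e^{-M/2}$ and $T^{-1/2}$ are $O(\psi^{-2})$.
\end{proof}

\begin{lemma}\label{lem:model}
There is an absolute constant $c>0$ such that, for $|\xi|\le ce^{\sigma/\delta}$,
\[
\E e^{i\xi\cdot S}=e^{-v|\xi|^2/2}+O\big(V^{-3/2}|\xi|^3e^{-c|\xi|^2}\big).
\]
\end{lemma}

\begin{proof}
Let $f_p=\E e^{i\xi\cdot X_p}$ and $g_p=e^{-v_p|\xi|^2/2}$. Both have modulus at most $1$. By Taylor's theorem, \eqref{local}, and the bound $|e^{-y}-1+y|\le y^{3/2}$ for $y\ge0$, both are of the form
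\begin{equation}\label{taylor}
1-\tfrac12v_p|\xi|^2+O(a_p^3|\xi|^3).
\end{equation}
Changing one factor at a time, we find that
\begin{equation}\label{telescope}
\E e^{i\xi\cdot S}-e^{-v|\xi|^2/2}=\prod_pf_p-\prod_pg_p
\ll|\xi|^3\sum_qa_q^3\prod_{p\ne q}\max(|f_p|,g_p).
\end{equation}
Here $\sum_qa_q^3\le V^{-3/2}\sum_q(\log q)^3q^{-3/2}\ll V^{-3/2}$.

To bound the last product, put $D=e^{1/\delta}$ and keep only the primes $D<p\le D^2$. For these, $w(p)=1$ and $a_p\le2V^{-1/2}D^{-\sigma}\log D\ll D^{-\sigma}$, so $a_p|\xi|\ll c$. If $c$ is small enough, \eqref{local} and \eqref{taylor} now give $\max(|f_p|,g_p)\le\exp(-a_p^2|\xi|^2/8)$. Moreover, by Mertens' estimate,
\[
\sum_{D<p\le D^2}a_p^2\ge\frac{\log D}{e^2V}\sum_{D<p\le D^2}\frac{\log p}p
\gg\frac{(\log D)^2}V\gg1.
\]
Each term on the left is $o(1)$, so this lower bound survives the omission of $p=q$. After decreasing $c$ if necessary, every product over $p\ne q$ in \eqref{telescope} is therefore at most $e^{-c|\xi|^2}$.
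\end{proof}

\subsection{The Proof of Theorem \ref{thm:cf}}

Take $c\le1/200$ as in Lemma~\ref{lem:model}, and let $|\xi|\le cW$. Then $|\xi|\le\psi^{1/2}$, and
\[
\big|e^{i\xi\cdot Z(t)}-e^{i\xi\cdot P(t)}\big|\le(2+|\xi|)\min\big(1,|Z(t)-P(t)|\big).
\]
By Lemma~\ref{lem:zeros}, replacing $Z$ by $P$ changes the characteristic function by $O(\psi^{-5/2})$. Now apply Lemmas~\ref{lem:transfer} and~\ref{lem:model}, and note that $e^{-v|\xi|^2/2}=e^{-|\xi|^2/2}+O(\psi^{-7})$ by \eqref{v}. \qed

\section{The Rate of Convergence}

\subsection{A Smoothing Inequality}

\begin{lemma}\label{lem:smooth}
Let $\mu$ and $\nu$ be probability measures on $\C$, let $B\subset\C$ be a non-empty bounded Borel set, and let $L>0$. Write $d(z)$ for the distance from $z$ to the boundary of $B$, and put
\[
h(z)=(1+Ld(z))^{-3},\qquad
\eta=\int_{|\xi|\le L}|\widehat\mu(\xi)-\widehat\nu(\xi)|\,d\xi.
\]
Then
\[
|\mu(B)-\nu(B)|\ll\eta\meas(B)+\eta\int h\,dz+\int h\,d\nu.
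\]
\end{lemma}

\begin{proof}
Fix a Schwartz function $g$ on $\R^2$ with $\int|g|^2=1$ and with $\widehat g$ supported in $|\xi|\le1/2$. Then $K(y)=L^2|g(Ly)|^2$ is a probability density, and $\widehat K$ is supported in $|\xi|\le L$. By Fourier inversion, every $f\in L^1(\R^2)$ satisfies
\begin{equation}\label{inversion}
\Big|\int f*K\,d\mu-\int f*K\,d\nu\Big|\le\eta\int|f|\,dz.
\end{equation}
Since $\mathbf 1_B(z-y)=\mathbf 1_B(z)$ for $|y|<d(z)$, we have
\[
|\mathbf 1_B(z)-\mathbf 1_B*K(z)|\le\int_{|y|\ge d(z)}K(y)\,dy\ll h(z).
\]
Taking $f=\mathbf 1_B$ in \eqref{inversion}, we deduce that
\[
|\mu(B)-\nu(B)|\ll\eta\meas(B)+\int h\,d\mu+\int h\,d\nu.
\]
Next, $|d(z-y)-d(z)|\le|y|$, so $h(z-y)/h(z)$ lies between $(1+L|y|)^{-3}$ and $(1+L|y|)^3$. Hence $h*K\asymp h$, and \eqref{inversion} with $f=h$ gives $\int h\,d\mu\ll\int h\,d\nu+\eta\int h\,dz$.
\end{proof}

We apply the lemma with $\mu$ the distribution of $Z(t)$ for $t$ uniform in $(0,T)$, with $d\nu=(2\pi)^{-1}e^{-|z|^2/2}\,dz$, and with $L=cW$. Theorem~\ref{thm:cf} shows that
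\[
\eta\ll V^{-3/2}+W^2\psi^{-2}\ll\Delta.
\]
To integrate $h$, let $A_u=\{z:d(z)\le u/L\}$. If $\lambda$ is Lebesgue measure or $\nu$, then by Fubini's theorem
\begin{equation}\label{layers}
\int h\,d\lambda=3\int_0^\infty\frac{\lambda(A_u)}{(1+u)^4}\,du.
\end{equation}

\subsection{The Proof of Theorem \ref{thm:rect}}

Let $B=R$ have side lengths $\ell_1,\ell_2\ge1/W$. Then
\[
\meas(A_u)\ll(\ell_1+\ell_2)\frac uW+\frac{u^2}{W^2}\ll(u+u^2)\meas(R).
\]
Also $A_u$ lies in four strips of width $2u/L$, so $\nu(A_u)\ll u/W$. By \eqref{layers}, $\int h\,dz\ll\meas(R)$ and $\int h\,d\nu\ll1/W$. Lemma~\ref{lem:smooth} gives $\mu(R)-\nu(R)\ll\Delta\meas(R)+1/W$. \qed

\subsection{The Proof of Theorem \ref{thm:disk}}

Let $B=\{z:|z|\le r\}$ with $r\ge1/W$. Then $\nu(B)=1-e^{-r^2/2}$, and
\[
\nu(A_u)\le\meas(A_u)\ll\frac{ru}W+\frac{u^2}{W^2}\le(u+u^2)\frac rW.
\]
By \eqref{layers}, both integrals of $h$ are $O(r/W)$. Since $\Delta\ll1$, Lemma~\ref{lem:smooth} gives $\mu(B)-\nu(B)\ll\Delta r^2+r/W$. \qed

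\end{document}
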